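\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cos}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Localization of Barron functions\\ and generalized zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension $d\ge2$, a function that belongs to the Barron space of shallow ReLU networks near each point of a convex body need not belong to it on the whole body. Previously E and Wojtowytsch (2022, \cite{EW1}) had given such an example on a U-shaped domain. More generally, we determine all open covers on which the Barron property can be tested. In connection with a problem of Blaschke, and strengthening a counterexample of Weil (1977, \cite{W}), we obtain convex bodies that are locally zonoids but are not even generalized zonoids. Our examples are of class $C^s$ for every $s<(d+3)/2$, and this exponent cannot be increased.
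\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification. 41A30, 44A12, 52A21, 68T07.

\emph{Keywords}: Barron space, cosine transform, generalized zonoid, localization, Ornstein non-inequality.}}

\section{Introduction}

On a compact interval, a continuous function is an integral of the functions $x\mapsto\max\{wx+b,0\}$, $w^2+b^2=1$, against a finite signed measure exactly when its derivative has bounded variation, see e.g. \cite[Section 4]{EW1}. This can be tested on small subintervals. The functions on a subset of $\R^d$ that have the analogous representation form the \emph{Barron space}, the natural function space for neural networks with one hidden ReLU layer, see \cite{B,EMW,EW1,OWSS}. In the plane, E and Wojtowytsch \cite{EW1,EW2} observed that the local test can fail: on a U-shaped domain, a function may have a crease in one arm that does not continue into the other. Their example depends on a line that leaves the domain and enters it again, and on the structure of the singular sets of Barron functions, for which see also \cite{RW}. It gives no information on balls or cubes. To our knowledge, it has remained open whether the Barron property is local on convex domains.

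The homogeneous version of this question belongs to convex geometry. A centered convex body in $\R^n$ is a \emph{zonoid} if its support function is the cosine transform of a positive measure, and a \emph{generalized zonoid} if a signed measure is allowed. Answering a question of Blaschke, Weil \cite{W} showed that for $n\ge3$ a body can be a zonoid locally without being one globally. Agreement with a zonoid near each equator is sufficient when $n$ is even, by Panina \cite{P} and Goodey and Weil \cite{GW}, but not when $n$ is odd, by Nazarov, Ryabogin and Zvavitch \cite{NRZ}. These counterexamples are smooth, and hence they are generalized zonoids. They concern the sign of the representing measure, and do not decide whether its existence is a local property.

In this paper we settle both locality questions, and we identify exactly how much local information is needed. Let $\mathcal U$ be an open cover of an open set $\Omega\subset\R^d$, $d\ge2$. We prove in Theorem \ref{thm:covers} that the Barron property on compact sets passes from the members of $\mathcal U$ to $\Omega$ \emph{if and only if every compact subset of $\Omega$ that lies in a hyperplane is contained in a single member of $\mathcal U$}. The same holds for cosine transforms on the sphere. In particular, locality fails on every domain. It fails even for a cover by two sets, each of which omits only one point (Theorem \ref{thm:barron}).

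Our counterexamples have no creases. They are of class $C^s$ for all $s<(d+3)/2$, whereas for $s>(d+3)/2$ no counterexample exists. They can also be built from positive measures. This gives convex bodies, arbitrarily $C^2$-close to the ball, that agree with a zonoid on every spherical cap of a given radius less than $\pi/2$, and yet are not generalized zonoids (Theorem \ref{thm:zonoids}).

The obstruction is an $L^1$ phenomenon of the kind discovered by Ornstein \cite{O}. We produce it by means of separately convex homogeneous functions, following Kirchheim and Kristensen \cite{KK} and Kazaniecki, Stolyarov and Wojciechowski \cite{KSW}. We then pass from martingales to functions with spectra in prescribed cones by a lacunary substitution, as in Bourgain \cite{Bo}. Finally, many small copies of these functions are placed at random in the space of hyperplanes.

\section{Preliminaries}

Here we fix the notation and record the known results that will be used.

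Throughout, $d\ge2$, $n=d+1$, $\Sph$ is the unit sphere of $\R^n$, and
\[
s_*:=\frac{d+3}{2}=\frac{n+2}{2}>2.
\]
Measures are finite signed Borel measures, and $\|\mu\|$ is the total variation. Unless otherwise stated, subsets of $\Sph$ are symmetric about the origin and functions on them are even. We identify such a function with its positively $1$-homogeneous extension, and partial derivatives refer to this extension. An \emph{equator} is a set $u^\perp:=\{x\in\Sph:\,x\cdot u=0\}$, $u\in\Sph$. A subset of $\Sph$ is \emph{flat} if it lies in an equator, and a subset of $\R^d$ is flat if it lies in an affine hyperplane.

The cosine transform of a measure $\mu$ on $\Sph$ is
\[
\Cos\mu(x):=\int_{\Sph}e_u(x)\,d\mu(u),\qquad e_u(x):=|x\cdot u|.
\]
For $A\subset\Sph$, let $Z(A)$ consist of the restrictions of cosine transforms to $A$, with the norm
\[
\|f\|_{Z(A)}:=\inf\{\|\mu\|:\,f=\Cos\mu\text{ on }A\}.
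\]
As a quotient of the space of measures by a closed subspace, $Z(A)$ is a Banach space. Clearly $\sup_A|f|\le\|f\|_{Z(A)}$. An origin-symmetric convex body is a generalized zonoid if its support function is $\Cos\mu$ for some $\mu$, and a zonoid if we can take $\mu\ge0$, see \cite[Section 3.5]{Sc}.

On spherical harmonics of even degree $k$, the cosine transform acts as multiplication by a nonzero number of modulus comparable to $(1+k)^{-s_*}$, see \cite[Section 3.4]{G}. Thus it maps the even functions of the Sobolev space $H^r(\Sph)$ isomorphically onto those of $H^{r+s_*}(\Sph)$. In particular, for even functions,
\begin{equation}\label{eq:smooth}
\Cos\colon C^\infty(\Sph)\to C^\infty(\Sph)\text{ is a topological isomorphism,}
\end{equation}
and
\begin{equation}\label{eq:embedding}
C^s(\Sph)\subset Z(\Sph)\qquad\text{for }s>s_*.
\end{equation}
The constant function $1$ on $\Sph$ is the cosine transform of a positive constant density, whose total mass we denote by $c_n$.

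For $A\subset\R^d$, the Barron space $\B(A)$ consists of the functions
\[
f(x)=\int_{\Sph}\max\{u\cdot(x,1),0\}\,d\mu(u),\qquad x\in A,
\]
normed by the infimum of $\|\mu\|$, see \cite[Section 2]{EW1}. Set
\[
\widetilde A:=\left\{\pm\frac{(x,1)}{|(x,1)|}:\,x\in A\right\},\qquad
\widetilde f\left(\pm\frac{(x,1)}{|(x,1)|}\right):=\frac{f(x)}{|(x,1)|}.
\]
The map $A\mapsto\widetilde A$ is a bijection onto the symmetric subsets of $\Sph\cap\{x_n\ne0\}$, and it preserves openness, compactness and flatness in both directions. We have
\begin{equation}\label{eq:dictionary}
\widetilde f\in Z(\widetilde A)\ \Longrightarrow\ f\in\B(A),\qquad\text{with equivalence if $A$ is bounded.}
\end{equation}
Indeed, $|t|=\max\{t,0\}+\max\{-t,0\}$ and $2\max\{t,0\}=|t|+t$, and on a bounded set every affine function is a difference of two positive affine functions.

For an open set $\Omega$, we write $Z_c(\Omega)$, respectively $\B_c(\Omega)$, for the functions on $\Omega$ that belong to $Z(K)$, respectively $\B(K)$, for every compact $K\subset\Omega$.

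We denote by $\Sch$ the real Schwartz functions on $\R^d$, and we set $\widehat g(\xi):=\int g(w)e^{-iw\cdot\xi}\,dw$. A \emph{double cone} is a nonempty open set $\Gamma\subset\R^d\setminus\{0\}$ with $\tau\Gamma=\Gamma$ for all real $\tau\ne0$. The space $\Sch(\Gamma)$ consists of those $g\in\Sch$ for which $\supp\widehat g$ is a compact subset of $\Gamma$. Such functions have integral zero.

Finally, we need Rosenthal's inequality \cite{R}: if $X_1,\dots,X_N$ are independent and identically distributed and $2\le p<\infty$, then
\begin{equation}\label{eq:rosenthal}
\E\Big|\sum_{k=1}^N(X_k-\E X_k)\Big|^p\le C_p\left((N\,\E X_1^2)^{p/2}+N\,\E|X_1|^p\right).
\end{equation}

\section{The gluing result}

We begin with the positive direction, which is the easier one. It rests on the following instance of the standard microlocal properties of Radon transforms, cf. \cite[Chapter VI]{GS}.

\begin{lemma}\label{lem:pseudolocal}
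Let $\psi\in C^\infty(\Sph)$ be even. If $\Cos\mu$ vanishes near $x_0\in\Sph$, then $\Cos(\psi\mu)$ is smooth near $x_0$.
\end{lemma}
\begin{proof}
Take a radial $\beta\in C_c^\infty(\R^n)$ that equals $1$ near the origin, and let $a(\xi):=(1-\beta(\xi))\psi(\xi/|\xi|)$. The action of the Fourier transform of $e_u$ on a test function depends only on the restriction of the test function to the line $\R u$. On this line $a=\psi(u)(1-\beta)$. Hence the corresponding Fourier multipliers satisfy
\[
a(D)e_u=\psi(u)(e_u-\beta(D)e_u)
\]
in the sense of tempered distributions. Integration with respect to $\mu$ gives
\[
\Cos(\psi\mu)=a(D)\Cos\mu+\beta(D)\Cos(\psi\mu).
\]
The last term is smooth. Since $a$ is a symbol of order zero, the convolution kernel of $a(D)$ agrees with a Schwartz function outside any neighborhood of the origin \cite[Chapter VI, \S4]{St}. By homogeneity, $\Cos\mu$ vanishes near $x_0$ in $\R^n$, and so $a(D)\Cos\mu$ is smooth near $x_0$ as well.
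\end{proof}

\begin{theorem}\label{thm:gluing}
Let $f$ be a function on an open set $\Omega\subset\Sph$. Suppose that every flat compact subset of $\Omega$ has an open neighborhood $U\subset\Omega$ with $f\in Z(U)$. Then $f\in Z_c(\Omega)$.
\end{theorem}

\begin{remark}
For $\Omega=\Sph$, this says that generalized zonoids can be recognized from neighborhoods of equators in every dimension. For even $n$, this case also follows from the argument used for zonoids in \cite{P,GW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Let $K\subset\Omega$ be compact, and take an open set $\Omega'\supset K$ whose closure $K'$ lies in $\Omega$. For each $u\in\Sph$ there are an open set $U_u\supset K'\cap u^\perp$, possibly empty, and a measure $\mu_u$ with $f=\Cos\mu_u$ on $U_u$. Since $K'\setminus U_u$ is compact, the set
\[
W_u:=\{v\in\Sph:\,K'\cap v^\perp\subset U_u\}
\]
is open, and it contains $u$. Choose a finite subcover $\{W_j\}$ of $\Sph$, with corresponding $U_j$ and $\mu_j$, and a smooth even partition of unity $\{\psi_j\}$ with $\supp\psi_j\subset W_j$. Set $\mu:=\sum_j\psi_j\mu_j$.

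Let $x_0\in\Omega'$. The set $\{\pm x_0\}$ is flat, so near $x_0$ we have $f=\Cos\nu$ for some measure $\nu$, and then
\[
f-\Cos\mu=\sum_j\Cos\big(\psi_j(\nu-\mu_j)\big).
\]
If $\supp\psi_j$ does not meet $x_0^\perp$, the $j$th term is linear near $x_0$. Otherwise $x_0\in K'\cap v^\perp$ for some $v\in W_j$, whence $x_0\in U_j$. In this case $\Cos(\nu-\mu_j)$ vanishes near $x_0$, and the $j$th term is smooth near $x_0$ by Lemma \ref{lem:pseudolocal}.

Thus $f-\Cos\mu$ is smooth in $\Omega'$. Multiplying it by an even cutoff function and using \eqref{eq:smooth}, we find that it belongs to $Z(K)$. Hence so does $f$.
\end{proof}

To discuss the converse, it is convenient to have a name for the covers that permit gluing.

\begin{definition}
Let $\mathcal U$ be a cover of a nonempty open set $\Omega\subset\Sph$ by open subsets. We call $\mathcal U$ \emph{determining} if every function on $\Omega$ that belongs to $Z_c(U)$ for all $U\in\mathcal U$ belongs to $Z_c(\Omega)$. For $\Omega\subset\R^d$ we use the same term, with $\B_c$ in place of $Z_c$.
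\end{definition}

\section{Failure of locality}

We now show that no flat set can be left out in Theorem \ref{thm:gluing}. The first lemma is a special case of the theorem of Kirchheim and Kristensen \cite{KK}; we include the short proof.

\begin{lemma}\label{lem:minorant}
Let $\Psi\colon\R^m\to\R$ be Lipschitz, positively $1$-homogeneous, and convex in each variable separately. Then $\Psi\ge\ell$ for some linear function $\ell$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $b$ be the last coordinate vector. For fixed $z$, the function $t\mapsto\Psi(z+tb)-t\Psi(b)$ is convex. It is bounded on $[0,\infty)$, because there $t\Psi(b)=\Psi(tb)$. Hence it is nonincreasing, and it has a finite limit $\Psi_1(z)\le\Psi(z)$ as $t\to\infty$. The function $\Psi_1$ inherits the three assumptions, and
\[
\Psi_1(z',z_m)=\Psi_1(z',0)+z_m\Psi(b).
\]
It remains to apply the induction hypothesis to $\Psi_1(\cdot,0)$.
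\end{proof}

The next lemma is the Ornstein type statement that we need. It provides a function $g$ that can be turned into a small nonnegative function by changing its spectrum in any one of the given cones, but whose spectrum in their union forces a large $L^1$ norm.

\begin{lemma}\label{lem:cones}
Let $\Gamma_1,\dots,\Gamma_m$ be double cones with union $\Gamma$, and let $\eta>0$. Then there are $g\in\Sch$, $g_i\in\Sch(\Gamma_i)$ and $\phi\in\Sch(\Gamma)$ such that
\[
g\ge g_i\ \text{ for all }i,\qquad 0\le\int g\le\eta,\qquad|\phi|\le1,\qquad\int g\phi\ge1.
\]
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1/4)$, and let $r_1,r_2,\dots$ be independent symmetric random signs. Call a random vector $G=(G_1,\dots,G_m)$ \emph{admissible} if
\[
G_i=\sum_{\substack{1\le k\le J\\ k\equiv i\ (\mathrm{mod}\ m)}}b_k(r_1,\dots,r_{k-1})\,r_k,\qquad i=1,\dots,m,
\]
for some $J$ and some real functions $b_k$. We claim that for some admissible $G$,
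\begin{equation}\label{eq:martingale}
\E\max_iG_i<\eps\,\E\big|\max_iG_i\big|.
\end{equation}
For $z\in\R^m$, define
\[
\Phi(z):=\max_iz_i-\eps\big|\max_iz_i\big|,\qquad\Psi(z):=\inf_{G\text{ admissible}}\E\,\Phi(z+G).
\]
If the claim is false, then $\Psi(0)=0$. Since $\Phi$ is Lipschitz and positively homogeneous, $\Psi$ is then finite, Lipschitz and positively homogeneous, and $\Psi\le\Phi$.

Let $v$ be a multiple of the $i$th coordinate vector, and let $G^+$ and $G^-$ be admissible. Rewrite $G^\pm$ in the variables $r_{m+1},r_{m+2},\dots$. The vector that equals $\pm v+G^\pm$ when $r_i=\pm1$ is again admissible. It follows that $2\Psi(z)\le\Psi(z+v)+\Psi(z-v)$, so $\Psi$ is separately convex. By Lemma \ref{lem:minorant}, $\Phi$ has a linear minorant. This is impossible, since $\Phi(z)+\Phi(-z)=-2\eps$ for $z=(1,\dots,1)$. Thus \eqref{eq:martingale} holds.

We realize the signs as $r_k=\sgn\cos\theta_k$ on the torus $(\R/2\pi\mathbb Z)^J$. The Fourier coefficients of $G_i$ are then supported in the set $\Sigma_i$ of those $\nu\in\mathbb Z^J\setminus\{0\}$ whose last nonzero entry has index congruent to $i$ modulo $m$. Passing to Fej\'er means, we get real trigonometric polynomials $G_i$ with spectra in $\Sigma_i$ that still satisfy \eqref{eq:martingale}. Approximating $\max_iG_i$ uniformly from above and rescaling all the functions, we get a real trigonometric polynomial $G_0$ with
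\[
G_0\ge G_i\ \text{ for all }i,\qquad\E|G_0|=1,\qquad0\le\E G_0<\eps.
\]
A suitable Fej\'er mean $P_0$ of $\sgn G_0$ satisfies $|P_0|\le1$ and $\E(G_0P_0)\ge3/4$. Then $P:=(P_0-\E P_0)/2$ satisfies $|P|\le1$, $\E P=0$ and $\E(G_0P)\ge1/4$.

Let $D$ bound the degrees of $G_0,\dots,G_m$, $P$ and $G_0P$ in each variable. Choose $\xi_1,\dots,\xi_J\in\R^d$ successively, taking $\xi_k$ to be a sufficiently large multiple of a fixed vector of $\Gamma_i$, where $i\equiv k\pmod m$. Since the cones are open and symmetric, we can ensure that
\begin{equation}\label{eq:lacunary}
\overline B\Big(\sum_k\nu_k\xi_k,\,2\Big)\subset\Gamma_i\qquad\text{whenever }\nu\in\Sigma_i\text{ and }\max_k|\nu_k|\le D.
\end{equation}
Fix a nonzero $\kappa\in\Sch$, independent of $\eps$, with $0\le\kappa\le1$ and $\supp\widehat\kappa\subset B(0,1)$. With $\theta(w):=(\xi_1\cdot w,\dots,\xi_J\cdot w)$, set
\[
g:=\kappa\,(G_0\circ\theta),\qquad g_i:=\kappa\,(G_i\circ\theta),\qquad\phi:=\kappa\,(P\circ\theta).
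\]
Then $g\ge g_i$ and $|\phi|\le1$, and \eqref{eq:lacunary} gives $g_i\in\Sch(\Gamma_i)$ and $\phi\in\Sch(\Gamma)$. The balls in \eqref{eq:lacunary} do not contain the origin, so only the constant terms of $G_0$ and $G_0P$ contribute to the following integrals:
\[
\int g=\E G_0\int\kappa\le\eps\int\kappa,\qquad\int g\phi=\E(G_0P)\int\kappa^2\ge\frac14\int\kappa^2.
\]
Multiplying $g$ and the $g_i$ by $4/\int\kappa^2$ and taking $\eps$ small completes the proof.
\end{proof}

Next we carry these functions to the sphere. Write points of $\R^n$ as $(y,t)\in\R^d\times\R$. For $g\in\Sch$, $\lambda\ge1$ and $a\in\R^d$, define
\[
Tg(y,t):=\int_{\R^d}|t-w\cdot y|\,g(w)\,dw,\qquad g_{\lambda,a}(w):=\lambda^dg(\lambda(w-a)).
\]
A change of variables shows that
\begin{equation}\label{eq:scaling}
Tg_{\lambda,a}(y,t)=\lambda^{-1}Tg\big(y,\lambda(t-a\cdot y)\big).
\end{equation}
We also note that if $(y,t)\in\Sph$ and $|a|\le1/4$, then
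\begin{equation}\label{eq:dichotomy}
|y|\ge1/2\qquad\text{or}\qquad|t-a\cdot y|\ge1/2.
\end{equation}

\begin{lemma}\label{lem:T}
Let $g\in\Sch$.
\begin{enumerate}
\item[(a)] We have $Tg=\Cos\mu$ with $\|\mu\|\le\int(1+|w|)|g(w)|\,dw$, and $\mu\ge0$ if $g\ge0$.
\item[(b)] The map $T\colon\Sch\to C^\infty(\Sph)$ is continuous. For $|\alpha|\ge2$ and $M\ge0$,
\begin{equation}\label{eq:decay}
|\partial^\alpha Tg_{\lambda,a}(y,t)|\le C\lambda^{|\alpha|-1}\big(1+\lambda|t-a\cdot y|\big)^{-M}
\end{equation}
for all $(y,t)\in\Sph$, $\lambda\ge1$ and $|a|\le1/4$, where $C=C(g,\alpha,M)$.
\item[(c)] If $g\in\Sch(\Gamma)$ for a double cone $\Gamma$, then \eqref{eq:decay} holds for every $\alpha$, and $Tg_{\lambda,a}(y,t)=0$ whenever $y\notin\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\mu$ be the image of the measure $|(-w,1)|\,g(w)\,dw$ under the map $w\mapsto(-w,1)/|(-w,1)|$.

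For $y\ne0$, the image of $g\,dw$ under $w\mapsto w\cdot y$ has the density
\[
Rg(y,t):=\frac1{2\pi}\int_\R\widehat g(\tau y)e^{i\tau t}\,d\tau,
\]
and $Tg(y,\cdot)$ is the convolution of this density with $|\cdot|$. For $|\alpha|=2$ and $g_\alpha(w):=(-w,1)^\alpha g(w)$, we therefore have $\partial^\alpha Tg=\partial_t^2Tg_\alpha=2Rg_\alpha$ in $\{y\ne0\}$. Differentiating under the integral sign and integrating by parts in $\tau$, we obtain
\begin{equation}\label{eq:basic}
|\partial^\alpha Tg(y,t)|\le C|y|^{1-|\alpha|}\big(1+|t|/|y|\big)^{-M},\qquad|\alpha|\ge2,
\end{equation}
first for $|y|=1$ and then for all $y\ne0$ by homogeneity. Here $M$ is arbitrary, and $C$ is bounded by a Schwartz seminorm of $g$. By dominated convergence, $Tg$ is $C^1$ in $\R^n\setminus\{0\}$. By \eqref{eq:basic}, all its higher derivatives extend continuously by zero to the points $(0,t)$, $t\ne0$. Thus $Tg$ is smooth on $\Sph$, and $T$ is continuous.

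By \eqref{eq:dichotomy}, we have $|y|+\lambda|t-a\cdot y|\ge1/2$ on $\Sph$. Hence \eqref{eq:decay} follows from \eqref{eq:scaling}, the chain rule, and \eqref{eq:basic} with $M+|\alpha|$ in place of $M$.

If $g\in\Sch(\Gamma)$ and $y\ne0$, then $Rg(y,\cdot)$ is the second derivative of a Schwartz function, and so
\[
Tg(y,t)=-\frac1\pi\int_\R\tau^{-2}\,\widehat g(\tau y)e^{i\tau t}\,d\tau.
\]
This gives \eqref{eq:basic} for every $\alpha$, and it vanishes if $y\notin\Gamma$. Since also $Tg(0,t)=|t|\int g=0$, part (c) follows.
\end{proof}

A single rescaled copy of $Tg$ has large second derivatives. We recover smoothness by averaging many copies. Let $0<\delta\le1/4$, let $\chi$ be a smooth probability density supported in $B(0,\delta)\subset\R^d$, and let $a_1,a_2,\dots$ be independent random points with density $\chi$. For large $\lambda$, set
\begin{equation}\label{eq:average}
N:=\left\lfloor\frac{\lambda^d}{\log\lambda}\right\rfloor,\qquad g^\lambda:=\frac1N\sum_{k=1}^Ng_{\lambda,a_k}.
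\end{equation}

\begin{lemma}\label{lem:random}
For every $g\in\Sch$ and $0<s<s_*$, we have
\[
\lim_{\lambda\to\infty}\E\,\Big\|Tg^\lambda-\Big(\int g\Big)T\chi\Big\|_{C^s(\Sph)}=0.
\]
\end{lemma}
\begin{proof}
Since $\chi*g_{\lambda,0}\to(\int g)\chi$ in $\Sch$, the mean $\E\,Tg^\lambda=T(\chi*g_{\lambda,0})$ converges to $(\int g)T\chi$ in $C^\infty(\Sph)$. It remains to estimate $h_\lambda:=Tg^\lambda-\E\,Tg^\lambda$.

Fix $x=(y,t)\in\Sph$, and let $X_k:=\partial^\alpha Tg_{\lambda,a_k}(x)$. If $|y|\ge1/2$, the variable $a_k\cdot y$ has a density bounded independently of $y$. Together with \eqref{eq:dichotomy}, this gives
\[
\E\,(1+\lambda|t-a_k\cdot y|)^{-2}\le C/\lambda
\]
uniformly in $x$. For $|\alpha|\ge2$ and every $p\ge2$, \eqref{eq:decay} now yields $\E|X_k|^p\le C\lambda^{p(|\alpha|-1)-1}$. Since $d\ge2$, we have $N\ge\lambda$, and so by \eqref{eq:rosenthal},
\[
\big(\E|\partial^\alpha h_\lambda(x)|^p\big)^{1/p}\le\frac CN\,\lambda^{|\alpha|-1}\Big(\frac N\lambda\Big)^{1/2}\le C\lambda^{|\alpha|-s_*}\sqrt{\log\lambda}.
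\]
For $|\alpha|\le1$, the $X_k$ are uniformly bounded by Lemma \ref{lem:T}(a). The left-hand side is then at most $CN^{-1/2}$, which is below the bound for $|\alpha|=2$. Integrating over $\Sph$, we get
\[
\E\|h_\lambda\|_{W^{r,p}(\Sph)}\le C\lambda^{r-s_*}\sqrt{\log\lambda}
\]
for all integers $r\ge2$. By the interpolation inequality for Sobolev norms and H\"older's inequality, the same holds for all real $r\ge2$. Choose $r$ with $\max\{s,2\}<r<s_*$, and then $p\ge2$ with $r-d/p>s$. The embedding $W^{r,p}(\Sph)\subset C^s(\Sph)$ gives the result.
\end{proof}

We can now separate the local norms from the global one.

\begin{proposition}\label{prop:gap}
Let $H\subset\Sph$ be an equator, let $V\subset\Sph$ be open, and let $A_1,\dots,A_m\subset\Sph$, $m\ge1$, be compact sets, none of which contains $V\cap H$. Let $0<s<s_*$ and $\eps>0$. Then there are $f\in C^\infty(\Sph)$ and positive measures $\mu_1,\dots,\mu_m$ such that $f=\Cos\mu_i$ on $A_i$ for each $i$, and
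\[
\|\mu_i\|\le\eps,\qquad\|f\|_{C^s(\Sph)}\le\eps,\qquad\|f\|_{Z(V)}\ge1.
\]
\end{proposition}
\begin{proof}
After a rotation, $H=\{t=0\}$. Each of the open sets $V\setminus A_i$ meets $H$, so there are double cones $\Gamma_i$ and $\delta\in(0,1/4]$ with
\begin{equation}\label{eq:windows}
\{(y,t)\in\Sph:\,y\in\Gamma_i,\ |t|<3\delta|y|\}\subset V\setminus A_i,\qquad i=1,\dots,m.
\end{equation}
Fix a density $\chi$ as above for this $\delta$. Let $\eta>0$, take $g$, $g_i$ and $\phi$ from Lemma \ref{lem:cones}, and form $g^\lambda$ and $g_i^\lambda$ by \eqref{eq:average}, using the same points $a_k$ for all of them. The required function will be a multiple of
\[
f_\lambda:=Tg^\lambda+\eta\qquad\text{on }\Sph.
\]
Below, $o(1)$ denotes quantities that tend to zero as $\lambda\to\infty$ with $\eta$ fixed, uniformly with respect to the points $a_k\in B(0,\delta)$.

\emph{The local representations.} Take an even $\zeta\in C^\infty(\Sph)$ with $\zeta=0$ where $|t|\le2\delta|y|$, and $\zeta=1$ where $|t|\ge3\delta|y|$. By \eqref{eq:windows}, at each point of $A_i$ either $\zeta=1$ or $y\notin\Gamma_i$. In the latter case $Tg_i^\lambda=0$ by Lemma \ref{lem:T}(c). Thus
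\begin{equation}\label{eq:split}
f_\lambda=T(g^\lambda-g_i^\lambda)+(\zeta\,Tg_i^\lambda+\eta)\qquad\text{on }A_i.
\end{equation}
We have $g-g_i\ge0$ and $\int(g-g_i)\le\eta$. By Lemma \ref{lem:T}(a), the first term in \eqref{eq:split} is the cosine transform of a positive measure of mass at most
\[
\int(1+\delta+|w|/\lambda)(g-g_i)(w)\,dw\le2\eta+o(1).
\]
On $\supp\zeta$ we have $|t-a_k\cdot y|\ge|t|/2$, and $|t|$ is bounded away from zero. Lemma \ref{lem:T}(c) therefore shows that $\zeta\,Tg_i^\lambda\to0$ in $C^\infty(\Sph)$, uniformly in the $a_k$. By \eqref{eq:smooth}, for large $\lambda$ the second term in \eqref{eq:split} is the cosine transform of a positive density of mass $c_n\eta+o(1)$. Hence for large $\lambda$,
\begin{equation}\label{eq:upper}
f_\lambda=\Cos\mu_i\ \text{ on }A_i,\qquad\mu_i\ge0,\qquad\|\mu_i\|\le(3+c_n)\eta.
\end{equation}

\emph{The choice of the points.} Since $|\phi|\le1$ and $\phi\in\Sch$, there is $L>0$ such that $\sum_{z\in Q}|\phi(z)|\le2$ for every set $Q\subset\R^d$ whose points are at mutual distance at least $L$. Let $I$ be the set of those $k\le N$ for which $\lambda|a_k-a_l|\ge L$ for all $l\le N$, $l\ne k$, and let
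\[
\phi_\lambda(w):=\sum_{k\in I}\phi(\lambda(w-a_k)).
\]
Then $|\phi_\lambda|\le2$. The function $\gamma(v):=\int g(w)\phi(w+v)\,dw$ is integrable and $\gamma(0)\ge1$. Thus
\[
\int g^\lambda\phi_\lambda=\frac1N\sum_{k\in I}\sum_{l=1}^N\gamma(\lambda(a_l-a_k))\ge1-Y,
\]
where
\[
Y:=\frac1N\sum_{\substack{k,l\le N\\k\ne l}}\big(\mathbf 1_{B(0,L)}+|\gamma|\big)(\lambda(a_l-a_k)).
\]
The differences $a_l-a_k$ have a bounded density, so $\E Y\le CN\lambda^{-d}\to0$. By Lemma \ref{lem:random} and Markov's inequality, for every large $\lambda$ we can fix the points $a_k$ so that
\begin{equation}\label{eq:sample}
\int g^\lambda\phi_\lambda\ge\frac12\qquad\text{and}\qquad\|Tg^\lambda\|_{C^s(\Sph)}\le\big(\|T\chi\|_{C^s(\Sph)}+1\big)\eta.
\end{equation}

\emph{The lower bound.} For $y\in S^{d-1}$ and $t\in\R$, let
\[
q_0(y,t):=\frac1{2(2\pi)^d}\int_\R|\tau|^{d-1}\widehat\phi(\tau y)e^{i\tau t}\,d\tau,\qquad q:=\frac12\partial_t^2q_0.
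\]
These functions are real and of Schwartz class in $t$, uniformly in $y$, and they vanish for $y\notin\bigcup_i\Gamma_i$. Fourier inversion in polar coordinates gives
\begin{equation}\label{eq:inversion}
\phi(w)=\int_{S^{d-1}}q_0(y,w\cdot y)\,dy=\int_{S^{d-1}}\int_\R|t-w\cdot y|\,q(y,t)\,dt\,dy.
\end{equation}
For a continuous, positively $1$-homogeneous function $h$ on $\R^n$, define
\[
\Lambda(h):=\int_{S^{d-1}}\int_\R h\,q_\lambda\,dt\,dy,\qquad q_\lambda(y,t):=\lambda^2\sum_{k\in I}q\big(y,\lambda(t-a_k\cdot y)\big).
\]
By \eqref{eq:inversion} and a change of variables, the value of $\Lambda$ at the function $(y,t)\mapsto|t-w\cdot y|$ is $\phi_\lambda(w)$. If $u\in\Sph$ and $u_n\ne0$, then $e_u$ is $|u_n|$ times a function of this form, so $|\Lambda(e_u)|\le2$. By continuity this holds for all $u\in\Sph$. Fubini's theorem and \eqref{eq:sample} now give
\begin{equation}\label{eq:functional}
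|\Lambda(\Cos\mu)|\le2\|\mu\|\ \text{ for every }\mu,\qquad\Lambda(Tg^\lambda)=\int g^\lambda\phi_\lambda\ge\frac12.
\end{equation}

Suppose that $h=0$ on $V$. By \eqref{eq:windows}, $hq_\lambda=0$ where $|t|<3\delta$. Elsewhere $|t-a_k\cdot y|\ge|t|/2$, so that $|q_\lambda|\le C_M\lambda^{d+2}(\lambda|t|)^{-M}$ for every $M$. Since $|h(y,t)|\le(1+|t|)\sup_{\Sph}|h|$ for $|y|=1$, we get
\[
|\Lambda(h)|\le o(1)\sup_{\Sph}|h|.
\]
Now let $\mu$ be any measure with $\Cos\mu=Tg^\lambda$ on $V$. Applying the last estimate to $h=Tg^\lambda-\Cos\mu$, and using \eqref{eq:sample} and \eqref{eq:functional}, we obtain
\[
\frac12\le2\|\mu\|+o(1)(1+\|\mu\|),
\]
with $o(1)$ independent of $\mu$. Thus for large $\lambda$ we have $\|Tg^\lambda\|_{Z(V)}\ge1/5$, and consequently $\|f_\lambda\|_{Z(V)}\ge1/5-c_n\eta$.

The density $\chi$ does not depend on $\eta$. In view of \eqref{eq:upper} and \eqref{eq:sample}, the function $f:=10f_\lambda$ has all the required properties if we first take $\eta$ small and then $\lambda$ large.
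\end{proof}

Summing such functions, we arrive at the basic counterexample.

\begin{theorem}\label{thm:counterexample}
Let $F\subset\Sph$ be a nonempty flat compact set, and let $V\supset F$ be open. Then there is a function $f\in\bigcap_{s<s_*}C^s(\Sph)$ such that $f\notin Z(V)$, but $f\in Z(A)$ for every compact set $A\subset\Sph$ that does not contain $F$.

Moreover, given finitely many such sets $A$, we can choose $f$ so that on each of them it is the cosine transform of a positive measure.
\end{theorem}
\begin{proof}
For each $j\ge1$, choose finitely many points $x\in F$ such that the balls $B(x,1/j)$ cover $F$. Let $\mathcal A_j$ consist of the corresponding sets
\[
\Sph\setminus\big(B(x,1/j)\cup B(-x,1/j)\big),
\]
together with the finitely many given sets. No member of $\mathcal A_j$ contains $F$. Apply Proposition \ref{prop:gap} with an equator $H\supset F$, and multiply the resulting function by $j$. If $\eps$ is taken small enough, we get $f_j\in C^\infty(\Sph)$ with
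\[
\|f_j\|_{Z(V)}\ge j\qquad\text{and}\qquad\|f_j\|_{C^{s_*-1/l}(\Sph)}\le2^{-j}\ \text{ for }l=1,\dots,j,
\]
such that on each member of $\mathcal A_j$, the function $f_j$ is the cosine transform of a positive measure of mass at most $2^{-j}$.

For a bounded real sequence $b=(b_j)$, the series $f_b:=\sum_jb_jf_j$ converges in $C^s(\Sph)$ for every $s<s_*$. If a compact set $A$ misses a point of $F$, then for all large $j$ it lies in a member of $\mathcal A_j$, and so $\|f_j\|_{Z(A)}\le2^{-j}$. The remaining terms belong to $Z(A)$ by \eqref{eq:smooth}. Hence $f_b\in Z(A)$. If all $b_j\ge0$, then $f_b$ is represented by a positive measure on each of the given sets.

Suppose that $f_b\in Z(V)$ for every nonnegative $b\in\ell^\infty$. By linearity this holds for every $b\in\ell^\infty$. The map $b\mapsto f_b|_V$ is continuous with respect to the supremum norm on $V$, so as a map from $\ell^\infty$ to $Z(V)$ it has a closed graph and is therefore bounded. This contradicts $\|f_j\|_{Z(V)}\ge j$. Thus $f:=f_b$ is as required for some nonnegative $b$.
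\end{proof}

Combining this with the gluing result, we obtain the characterization of determining covers.

\begin{theorem}\label{thm:covers}
Let $\Omega$ be a nonempty open subset of $\Sph$ or of $\R^d$, and let $\mathcal U$ be a cover of $\Omega$ by open subsets. Then $\mathcal U$ is determining if and only if every flat compact subset of $\Omega$ is contained in a member of $\mathcal U$.
\end{theorem}
\begin{proof}
By \eqref{eq:dictionary}, it is enough to consider $\Omega\subset\Sph$. A compact subset of $U\in\mathcal U$ has an open neighborhood whose closure lies in $U$. Hence the condition is sufficient by Theorem \ref{thm:gluing}.

Conversely, let $F\subset\Omega$ be a flat compact set that lies in no member of $\mathcal U$. Take an open set $V\supset F$ with $\overline V\subset\Omega$, and let $f$ be given by Theorem \ref{thm:counterexample}. No compact subset of a member of $\mathcal U$ contains $F$, so $f\in Z_c(U)$ for all $U\in\mathcal U$. However, $f\notin Z(\overline V)$.
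\end{proof}

For a finite cover, the condition simply says that each hyperplane section of $\Omega$ lies in one member of the cover. Indeed, if a section lies in none of them, we can pick from it one point outside each member, and these points form a flat compact set.

Since $d\ge2$, any two points of $\R^d$ form a flat set. This already rules out locality on every domain.

\begin{theorem}\label{thm:barron}
Let $\Omega\subset\R^d$ be open, and let $p_1,p_2\in\Omega$ be distinct. Then there is a convex function $v$ on $\R^d$, locally of class $C^s$ for all $s<(d+3)/2$, such that
\[
v\in\B\big(\R^d\setminus B(p_i,r)\big)\quad\text{for }i=1,2\text{ and all }r>0,\qquad\text{but}\qquad v\notin\B(\Omega).
\]
\end{theorem}
\begin{proof}
Shrinking $\Omega$, we can assume that it is bounded. Apply Theorem \ref{thm:counterexample} with $F=\widetilde{\{p_1,p_2\}}$ and $V=\widetilde\Omega$. Since $f\in C^2(\Sph)$, the function $h:=|\cdot|+\tau f$ is convex on $\R^n$ for small $\tau>0$. It belongs to $Z(\Sph\setminus\widetilde{B(p_i,r)})$ but not to $Z(V)$. By \eqref{eq:dictionary}, we can take $v(x):=h(x,1)$.
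\end{proof}

\begin{example}
Let $\Omega$ be the unit ball or the cube $(-1,1)^d$, let $0<\rho<1$, and take $p_1=-p_2=((1+\rho)/2,0,\dots,0)$. We get a convex $C^2$ function $v$ that is a Barron function on each of the overlapping half-spaces $\{x_1<\rho\}$ and $\{x_1>-\rho\}$, but not on $\Omega$.

By weak* compactness, the norm in $\B(A)$ is the supremum of the norms on finite subsets of $A$. Hence there are finite samples of $v$ in $\Omega$ that can be interpolated with uniformly bounded Barron norm in either half-space, while interpolating the whole sample requires an arbitrarily large norm.
\end{example}

Lastly we return to Blaschke's problem.

\begin{theorem}\label{thm:zonoids}
Let $n\ge3$, let $H\subset\Sph$ be an equator, and let $A_1,\dots,A_m\subset\Sph$ be compact sets, none of which contains $H$. Then there is an origin-symmetric convex body $K\subset\R^n$ that is not a generalized zonoid, but whose support function $h_K$ agrees on each $A_i$ with the support function of a zonoid. We can take $h_K$ to be of class $C^s$ on $\Sph$ for all $s<(n+2)/2$, and arbitrarily close to $1$ in $C^2(\Sph)$.
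\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:counterexample} with $F=H$, $V=\Sph$ and the given sets $A_i$. For all small $\tau>0$, the function $|\cdot|+\tau f$ is even, convex and positive on $\Sph$, so it is the support function of an origin-symmetric convex body. It is the cosine transform of a positive measure on each $A_i$, and it does not belong to $Z(\Sph)$.
\end{proof}

\begin{example}
Let $0<r<\pi/2$ and $\rho:=(\pi/2-r)/2$, and use the geodesic distance on $\Sph$. Take a finite $\rho$-net $\{x_i\}$ of $H$, and let $A_i$ be the set of points at distance at least $\rho$ from $\pm x_i$. Since $n\ge3$, for each $u\in\Sph$ there is a point $x\in H\cap u^\perp$. The cap with center $u$ and radius $r$ has distance $2\rho$ from $\pm x$, and so it lies in some $A_i$. Thus $h_K$ agrees with the support function of a zonoid on every cap of radius $r$.
\end{example}

These results leave little room for improvement. By Theorem \ref{thm:gluing}, the caps in the last example cannot be replaced by bands around the equators, however narrow. By \eqref{eq:embedding}, none of our counterexamples can be of class $C^s$ with $s>s_*$; we do not decide the endpoint $s=s_*$. Below this exponent, the existence of a representing measure is a property of neighborhoods of hyperplane sections, and cannot be tested on smaller sets.

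\begin{thebibliography}{99}

\bibitem{B} F. Bach, \emph{Breaking the curse of dimensionality with convex neural networks}, J. Mach. Learn. Res. 18 (2017), Paper No. 19.

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{EMW} W. E, C. Ma and L. Wu, \emph{The Barron space and the flow-induced function spaces for neural network models}, Constr. Approx. 55 (2022), 369--406.

\bibitem{EW1} W. E and S. Wojtowytsch, \emph{Representation formulas and pointwise properties for Barron functions}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 46.

\bibitem{EW2} W. E and S. Wojtowytsch, \emph{Some observations on high-dimensional partial differential equations with Barron data}, Proc. Mach. Learn. Res. 145 (2022), 253--269.

\bibitem{GW} P. Goodey and W. Weil, \emph{Zonoids and generalisations}, in: Handbook of Convex Geometry, North-Holland, 1993, 1297--1326.

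\bibitem{G} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric Asymptotics}, American Mathematical Society, 1977.

\bibitem{KSW} K. Kazaniecki, D. M. Stolyarov and M. Wojciechowski, \emph{Anisotropic Ornstein noninequalities}, Anal. PDE 10 (2017), 351--366.

\bibitem{KK} B. Kirchheim and J. Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. 221 (2016), 527--558.

\bibitem{NRZ} F. Nazarov, D. Ryabogin and A. Zvavitch, \emph{On the local equatorial characterization of zonoids and intersection bodies}, Adv. Math. 217 (2008), 1368--1380.

\bibitem{OWSS} G. Ongie, R. Willett, D. Soudry and N. Srebro, \emph{A function space view of bounded norm infinite width ReLU nets: the multivariate case}, International Conference on Learning Representations, 2020.

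\bibitem{O} D. Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. 11 (1962), 40--49.

\bibitem{P} G. Yu. Panina, \emph{Representation of an $n$-dimensional body in the form of a sum of $(n-1)$-dimensional bodies}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 23 (1988), 385--395.

\bibitem{RW} N. Rezaei and S. Wojtowytsch, \emph{The Barron-Lipschitz energy gap and depth separation phenomena in scientific machine learning}, preprint (2026), arXiv:2607.25905.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

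\bibitem{W} W. Weil, \emph{Blaschkes Problem der lokalen Charakterisierung von Zonoiden}, Arch. Math. (Basel) 29 (1977), 655--659.

\end{thebibliography}

\end{document}
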